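\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\Menv}{M_{\mathrm{env}}}
\newcommand{\Mpol}{M_{\mathrm{pol}}}

\begin{document}

\title{Universal semimeasures and conditioning on actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
An agent can predict the responses to its actions in two
universal ways: with the maximal lower semicomputable
chronological semimeasure (as AIXI does), or with the conditional
probabilities of the maximal semimeasure on entire histories.
Wyeth and Hutter conjectured that the first predictor does not
dominate the second. We prove this for every choice of the two
maximal semimeasures, with an exponential gap. We also show that,
when both predictors are normalized, the second can have finite
total error on a history where the first does not converge to the
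correct answers.
\end{abstract}

\section{Histories and lower semicomputable semimeasures}

Consider an agent that works in rounds. In each round it performs
an \emph{action} from a finite set $A$ and then receives a
\emph{percept} from a finite set $E$. Both sets have at least two
elements, and two elements of each are called $0$ and $1$. A
\emph{history} is a sequence $a_1e_1a_2e_2\ldots$ of alternating
actions and percepts (finite, unless we say otherwise). It is
\emph{complete} if it consists of whole rounds. We write $h_t$
for the first $t$ rounds of a history $h$, and $\Lambda$ for the
empty history.

A \emph{semimeasure} is a non-negative function $M$ on histories
such that $M(\Lambda)\le 1$ and
        $$
M(x)\ge \sum_z M(xz),
        $$
where $z$ ranges over the symbols that may follow $x$. Think of
$M(x)$ as the probability that the output of some random process
begins with~$x$; the process is allowed to stop.

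An \emph{environment} (also called a chronological, or on-line,
semimeasure) is a non-negative function $\nu$ on complete
histories such that $\nu(\Lambda)\le 1$ and
        $$
\nu(h)\ge \sum_{e\in E}\nu(hae)
        $$
for every complete $h$ and every action $a$. Here the process
generates only the percepts, and the actions are given to it one
at a time. (The usual notation is $\nu(e_{1:t}\,\|\,a_{1:t})$.)
Dually, a \emph{policy} is a non-negative function $\pi$ on
complete histories such that $\pi(\Lambda)\le1$, the value
$\pi(hae)$ does not depend on $e$, and
$\pi(h)\ge\sum_{a\in A}\pi(hae)$. For a policy $\pi$ and an
environment $\nu$, induction on $t$ shows that the sum of
$\pi(h)\nu(h)$ over all histories of $t$ rounds is at most~$1$.

A function is \emph{lower semicomputable} if an algorithm can
approximate its values from below by non-decreasing sequences of
rationals. A function $f$ \emph{dominates} $g$ if $f\ge cg$ for
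some constant $c>0$. Some lower semicomputable semimeasures
dominate all the others~\cite{zl}; we call them \emph{maximal}.
They are positive everywhere. Maximal environments and policies
exist as well~\cite{hutter,online}. A maximal environment,
denoted by $\xi^{\mathrm{AI}}$ in~\cite{wh}, is the predictor
used by Hutter's agent AIXI.

\section{Two predictors}

A positive semimeasure $M$ also predicts percepts, by its
conditional probabilities. For $h=a_1e_1\ldots a_te_t$ let
        $$
\Menv(h)=\prod_{i=1}^t\frac{M(h_{i-1}a_ie_i)}{M(h_{i-1}a_i)},
\qquad
\Mpol(h)=\prod_{i=1}^t\frac{M(h_{i-1}a_i)}{M(h_{i-1})}.
        $$
Then $\Menv$ is an environment, $\Mpol$ is a policy, and
\begin{equation}\label{factor}
M(h)=M(\Lambda)\,\Mpol(h)\,\Menv(h).
\end{equation}
(Such products appear also in Bauwens' work on causality
tests~\cite{influence}.)

For computable semimeasures this gives nothing new: \emph{if $M$
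is computable, then every maximal environment $\xi$ dominates
$\Menv$}. Indeed, $\Menv$ is then computable too. The argument
fails for a maximal $M$, since a quotient of lower semicomputable
functions need not be lower semicomputable.

Wyeth and Hutter~\cite{wh} use $\Menv$ for a maximal $M$ (their
$\xi^U$) to define ``joint AIXI'', an agent that explains its
actions and its percepts by one prior. From a result of
Lattimore, Hutter and Gavane~\cite{lhg} they derive that $\xi^U$
does not dominate $\xi^{\mathrm{AI}}$. They conjecture that
$\xi^{\mathrm{AI}}$ does not dominate $\xi^U$
either~\cite[Conjecture~9]{wh}. Our main result is a strong form
of this conjecture.

\medskip

\textbf{Theorem 1}. \emph{For every $\varepsilon>0$ there exists
$\delta>0$ with the following property. For every maximal
semimeasure $M$ and every lower semicomputable environment $\xi$
there are an infinite history $\omega$ and a constant $C$ such
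that for all $t$}
        $$
\xi(\omega_t)\le C\,2^{-\delta t}
\qquad\text{and}\qquad
\Menv(\omega_t)\ge \xi(\omega_t)^{\varepsilon}/C.
        $$

Thus the logarithmic loss $-\log\xi(\omega_t)$ grows at least
linearly, and the loss of $\Menv$ is at most an
$\varepsilon$-fraction of it, up to an additive constant. For
$\varepsilon=1/2$ we see that $\Menv$ exceeds $\xi$ along
$\omega$ by an exponential factor. In particular, $\Menv$ is not
lower semicomputable. (The $\delta$ we obtain is very small; we
make no attempt to optimize it.)

The closest earlier results concern Muchnik's
paradox~\cite{muchnik}: a sequence can be non-random even though
no lower semicomputable supermartingale wins on it by betting on
the even bits alone or on the odd bits alone.
Bauwens~\cite{bauwens} proved a quantitative version: along some
binary history, $M$ exceeds the product of the maximal policy and
the maximal environment by a factor $\Omega((4/3)^t)$. By
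\eqref{factor}, at least one of $\Mpol$ and $\Menv$ then escapes
domination by its lower semicomputable counterpart, but this does
not tell us which one. Nor is it enough to treat one convenient
$M$. Passing to another maximal semimeasure may change each
factor of $\Menv$ by a bounded amount, and there are $t$ factors.

The theorem may look strange, since $\xi$ gets the actions for
free and was designed exactly for predicting percepts. The
explanation is that hypotheses are enumerated one after another,
and an action may reveal which of them was the last. The
conditional probabilities of $M$ take this evidence into account,
while $\xi$ cannot take back the weight it has given to the
earlier hypotheses.

Sections~\ref{sec:game}--\ref{sec:finite} prove Theorem~1.
Section~\ref{sec:norm} separates the normalized versions of the
two predictors, and Section~\ref{sec:rare} shows that histories
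with an exponential gap are rare.

\section{The game}\label{sec:game}

Fix an integer $\ell\ge1$, and let $k=2^\ell$ and $N=2^k$. Two
players, Alice and Bob, take turns forever. Bob enumerates from
below a semimeasure $M$ and an environment $\xi$: starting from
zero, at each move he raises finitely many values to new rational
numbers. Alice watches him and enumerates a semimeasure $P$ in
the same way. The letters $M$, $\xi$, $P$ always denote the limit
functions.

Bob loses if $M$ does not dominate $P$. If it does, Alice wins
when there are an infinite history $\omega$ with $M$ positive on
its prefixes, integers $0=t_0<t_1<\ldots$, and a constant $C$
such that for all $n$
\begin{equation}\label{win}
t_n\le(8N+\ell)n+C,\qquad
\xi(\omega_{t_n})\le 2^{-\ell n},\qquad
\Menv(\omega_{t_n})\ge 2^{-9n}/C.
\end{equation}

\textbf{Main Lemma}. \emph{For every $\ell$, Alice can win this
game by a computable strategy.}

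\smallskip

Let us derive Theorem~1. Choose $\ell\ge9/\varepsilon$ and let
Bob enumerate the given $M$ and $\xi$. The play is computable, so
$P$ is lower semicomputable and is dominated by $M$. Therefore
\eqref{win} holds. Both $\xi$ and $\Menv$ are non-increasing
along $\omega$, so for $t_n\le t<t_{n+1}$ we have
$\xi(\omega_t)\le2^{-\ell n}$ and
        $$
\Menv(\omega_t)\ge 2^{-9}\,2^{-9n}/C
\ge 2^{-9}\,\xi(\omega_t)^\varepsilon/C.
        $$
Also $n+1>(t-C)/(8N+\ell)$. This gives the theorem with
$\delta=\ell/(8N+\ell)$ and a larger constant.

To prove the Lemma we build Alice's strategy from games on finite
trees, starting new games at the leaves of the old ones. This
scheme is due to Muchnik~\cite{muchnik}.

\section{Reduction to finite trees}\label{sec:reduction}

\subsection*{Informal discussion}

By \eqref{factor}, Alice needs a history where $P$ (and hence
$M$) is large while $\Mpol$ and $\xi$ are small. If $\Mpol$ were
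enumerated from below, Bob would have to distribute a fixed
capital among the actions once and for all. But $\Mpol$ consists
of quotients. Bob can raise a denominator after Alice has spent
her weight. He can also let $M$ decrease at the percepts, which
makes the later denominators small.

Alice therefore guesses a stretch of the history on which the
denominators stay within a factor of $2$ from a known value, and
she plays a separate finite game for every guess. Guess number
$d$ says that $M$ has dropped by a factor of $2^d$ before this
stretch. The weight allotted to it is proportional to $(3/4)^d$.
So a large $d$ hurts Alice, but it brings $M$ closer to $P$.
Since $M$ cannot fall below $cP$, the average of the correct
guesses is bounded by an absolute constant.

\subsection*{The finite game}

Call the round $00$ \emph{idle}. For a complete history $g$, let
$g^{[j]}$ be $g$ followed by $j$ idle rounds. For $0\le i<k$ with
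binary digits $e_1\ldots e_\ell$, let
        $$
g^{[j,i]}=g^{[j]}\;1e_1\;0e_2\;\ldots\;0e_\ell .
        $$
In this history $j$ is encoded by the time of the action $1$, and
$i$ by the next $\ell$ percepts. The histories $g^{[j]}1$ are
pairwise incomparable, and for a fixed $j$ all the histories
$g^{[j,i]}$ have the same actions. Hence
\begin{equation}\label{sums}
\sum_{j} M(g^{[j]}1)\le M(g),\qquad\qquad
\sum_{i}\xi(g^{[j,i]})\le\xi(g)\quad\text{for every $j$}.
\end{equation}

The finite game has three parameters: a complete history $g$ and
positive rationals $\mu$ and $\theta$. Watching Bob's
enumeration, Alice makes \emph{bids}. A bid is a pair $(j,i)$
with $0\le j<N$ and $0\le i<k$, and its \emph{price} is
$q_i=2^{i-k-1}$. The bid is \emph{good} if
\begin{equation}\label{good}
M(g^{[j]}1)\le 4q_i\mu
\qquad\text{and}\qquad
\xi(g^{[j,i]})\le\theta/k .
\end{equation}

\textbf{Lemma on finite trees}. \emph{Alice has a strategy,
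computable uniformly in $g,\mu,\theta$, that begins with the bid
$(0,0)$ and makes bids of total price at most $1$, whatever Bob
does. If $M(g)\le\mu$ and $\xi(g)\le\theta$, then one of her bids
is good.}

\smallskip

This lemma is proved in Section~\ref{sec:finite}. First we use it
to win the infinite game.

\subsection*{Positions and Alice's semimeasure}

Alice grows a tree of \emph{positions}. A position carries a
complete history $h$, positive rational bounds $m$ and $\theta$,
and a positive rational \emph{weight} $p$. The root is
$(\Lambda,1,1,1)$. Let
        $$
s_d=\tfrac14\left(\tfrac34\right)^d,
\qquad\text{so that}\quad \sum_{d\ge0}s_d=1 .
        $$
For each position $(h,m,\theta,p)$ and each $d\ge0$, Alice starts
the finite game with parameters
        $$
g=h^{[dN]},\qquad \mu=2^{-d}m,\qquad\theta .
        $$
Each bid $(j,i)$ made in this game creates a new child of the
position, namely
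\begin{equation}\label{child}
\bigl(g^{[j,i]},\ \ 4q_i\mu,\ \ \theta/k,\ \ s_dq_ip\bigr).
\end{equation}
All these games run in parallel, and no position is ever removed.
Different positions may carry the same history. The children of a
position of weight $p$ have total weight at most~$p$.

To define $P$, let a token start at the root. From a position of
weight $p$ it passes to a child of weight $p'$ with probability
$p'/p$, and with the remaining probability it stays where it is
forever. Let $P(x)$ be the probability that the token visits a
position whose history extends (or equals) $x$. The histories
visited by the token extend one another, so $P$ is a semimeasure.
Each position is visited with probability equal to its weight.
Thus, for $x\ne\Lambda$, the value $P(x)$ is the total weight of
the positions whose history extends $x$ while the history of the
parent does not. So Alice can enumerate $P$ from below as she
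creates the positions, and
\begin{equation}\label{weight}
P(h)\ge p\quad\text{for every position with history $h$ and weight $p$.}
\end{equation}

\subsection*{The winning branch}

Assume from now on that $M\ge cP$, where $c>0$. Call a position
$(h,m,\theta,p)$ \emph{true} if $M(h)\le m$ and
$\xi(h)\le\theta$. The root is true. We claim that \emph{every
true position has a true child~\eqref{child} for which}
\begin{equation}\label{quotient}
\frac{M(g^{[j]}1)}{M(g^{[j]})}\le 8q_i .
\end{equation}

Indeed, game number $d$ begins with the bid $(0,0)$, so
        $$
M(h^{[dN]})\ge cP(h^{[dN]})\ge c\,s_dq_0p .
        $$
The right-hand side exceeds $2^{-d}m$ for large $d$. On the other
hand, $M(h^{[0]})\le m$. Hence there is a $d\ge 0$ such that
        $$
M(h^{[dN]})\le 2^{-d}m
\qquad\text{and}\qquad
M(h^{[(d+1)N]})>2^{-d-1}m .
        $$
For the game with this number, these inequalities say that
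$M(g)\le\mu$ and $M(g^{[N]})>\mu/2$. Also
$\xi(g)\le\xi(h)\le\theta$. By the lemma, Alice makes a good bid
$(j,i)$ in this game. The corresponding child is true by
\eqref{good}, since $M(g^{[j,i]})\le M(g^{[j]}1)$. Finally,
$j<N$, so $M(g^{[j]})\ge M(g^{[N]})>\mu/2$, and \eqref{quotient}
follows from \eqref{good}.

Applying the claim repeatedly, we get an infinite branch of true
positions
        $$
(\omega_{t_n},m_n,\theta_n,p_n),\qquad n=0,1,2,\ldots,
        $$
for some infinite history $\omega$. By \eqref{weight}, $M$ is
positive on its prefixes. Let $D_n$ be the sum of the numbers $d$
used in the first $n$ steps, and let $Q_n$ be the product of the
prices of the $n$ chosen bids. From \eqref{child} we get
        $$
m_n=4^n\,2^{-D_n}Q_n,\qquad
\theta_n=2^{-\ell n},\qquad
p_n=4^{-n}\left(\tfrac34\right)^{D_n}Q_n .
        $$
The formula for $\theta_n$ is the second condition in \eqref{win}.

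Since $cp_n\le M(\omega_{t_n})\le m_n$, we have
\begin{equation}\label{amortize}
\left(\tfrac32\right)^{D_n}\le 16^n/c .
\end{equation}
As $(3/2)^7>16$, this gives $D_n\le 7n+O(1)$. A step with number
$d$ adds at most $(d+1)N+\ell$ rounds to the history. Therefore
$t_n\le N(D_n+n)+\ell n\le(8N+\ell)n+O(1)$, which is the first
condition.

All factors of $\Mpol(\omega_{t_n})$ are at most $1$, and $n$ of
them are bounded by \eqref{quotient}. So
$\Mpol(\omega_{t_n})\le 8^nQ_n$. Using \eqref{factor},
$M(\Lambda)\le1$, and then \eqref{amortize}, we obtain
        $$
\Menv(\omega_{t_n})\ge\frac{cp_n}{8^nQ_n}
= c\,32^{-n}\left(\tfrac34\right)^{D_n}
\ge c\,32^{-n}\left(\tfrac23\right)^{D_n}
\ge c^2\,2^{-9n}.
        $$
This is the third condition, so Alice wins.

\section{Bidding on a finite tree}\label{sec:finite}

Bob can refute a bid in two ways, by violating the first or the
second inequality in \eqref{good}. In either case Alice learns
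this after finitely many moves. The second way is available fewer
than $k$ times for each $j$. The first way costs Bob an amount
proportional to the current price. Since the prices double, this
amount also covers all the earlier bids with the same $j$.
(Following a small stake by a larger one is an idea from the
two-bit game of Bauwens~\cite{bauwens}.)

\textbf{Alice's strategy}. She begins with $(0,0)$. After a bid
$(j,i)$ she waits until Bob's approximations violate
\eqref{good}. If they violate the first inequality, she bids
$(j+1,0)$; otherwise she bids $(j,i+1)$. If the required bid is
out of range, or would raise the total price above $1$, she
\emph{resigns} and makes no more bids in this game.

\textbf{Why it works}. The total price is at most $1$ by
construction. Assume that $M(g)\le\mu$ and $\xi(g)\le\theta$; we
show that Alice does not resign.

The index $i$ cannot reach $k$. Otherwise all $k$ bids with the
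current $j$ would violate the second inequality in \eqref{good},
and then $\sum_i\xi(g^{[j,i]})>\theta$, contrary to \eqref{sums}.

Now suppose that the next bid should be $(j,i)$. For $j'<j$, let
$r_{j'}$ be the price of the last bid with first coordinate $j'$.
That bid violated the first inequality, so
$M(g^{[j']}1)>4r_{j'}\mu$. By \eqref{sums},
        $$
\sum_{j'<j}r_{j'}<\tfrac14 .
        $$
Each $r_{j'}$ is at least $q_0=2^{-k-1}$, so $j<2^{k-1}<N$ and the
bid is in range. The bids with first coordinate $j'$ cost less
than $2r_{j'}$ together, so those with $j'<j$ cost less than
$1/2$. The bids with first coordinate $j$, including the new one,
cost less than $2q_{k-1}=1/2$. Hence the total price stays
below~$1$.

So Alice never resigns. There are only finitely many possible
bids and none is repeated, so after one of them she waits
forever. That bid is good. This proves the lemma on finite trees,
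and with it the Main Lemma and Theorem~1.

\section{Normalized predictors}\label{sec:norm}

Predictions are often normalized so that they sum to $1$:
        $$
\widehat M(e\mid ha)=\frac{M(hae)}{\sum_{e'}M(hae')},\qquad
\widehat\xi(e\mid ha)=\frac{\xi(hae)}{\sum_{e'}\xi(hae')} .
        $$
Bauwens and Kuznetsov~\cite{bk} showed that the total error of
$\widehat M$ is unbounded over histories in which all percepts
are zeros, although the total error of the on-line predictor
stays bounded there. On other histories the advantage is on the
side of $\widehat M$, and it is large enough to affect
convergence.

\medskip

\textbf{Theorem 2}. \emph{For every maximal semimeasure $M$ and
every maximal environment $\xi$ there is an infinite history
$\omega=a_1e_1a_2e_2\ldots$ such that
        $$
\sum_{t\ge1}\bigl(1-\widehat M(e_t\mid\omega_{t-1}a_t)\bigr)<\infty,
        $$
but $\widehat\xi(e_t\mid\omega_{t-1}a_t)\le2/3$ for infinitely
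many $t$.}

\smallskip

\textbf{Proof}. We again enumerate a tree of weighted positions,
but now each child adds a single round. This round is either idle
or a \emph{signal}, that is, $10$ or $11$. A position carries a
history $h$, a weight $p$ and a bound $f$; the root is
$(\Lambda,1,1)$. Let
        $$
W(hae)=\sum_{e'\ne e}M(hae')
        $$
be the mass of the wrong percepts. Consider a position $S$ whose
history $h$ has $t$ rounds, and let $w_1,\ldots,w_t=p$ be the
weights along the path to it, the root excluded. Put
        $$
u(S)=\sum_{r=1}^t\frac{W(h_r)}{w_r},\qquad
F(S)=u(S)+\frac{M(h)}{p}.
        $$
The value $F(S)$ is lower semicomputable, uniformly in $S$. We
call $S$ \emph{true} if $F(S)\le f$. The root is true.

\textbf{Creating the children}. Consider the computable
environment that answers the action $0$ by $0$, and any other
action by $0$ or $1$ with probability $1/2$ each. Fix a rational
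$c_0\in(0,1]$ such that $\xi$ is at least $c_0$ times this
environment. For a position $(h,p,f)$ whose history contains $n$
signals, let
        $$
\eta=2^{-n-2},\qquad \tau=c_0\,2^{-n-1},
        $$
so that $\xi(h10)\ge\tau$ and $\xi(h11)\ge\tau$. Let $K\ge0$ be
the least integer with $2^{K+1}\tau\ge1$. For $0\le i\le K$ let
$b_i=i\bmod2$ and $v_i=p\,\eta^{K-i}/2$. Then
\begin{equation}\label{geom}
v_0+\ldots+v_i\le(1+2\eta)v_i\le 3p/4 .
\end{equation}
Starting with $i=0$, create the child
$S_i=(h1b_i,\,v_i,\,(1+3\eta)f)$ and wait until one of the
following inequalities is discovered.

(a)~$\xi(h1b_i)>2^{i+1}\tau$. Then go on to $i+1$. (This cannot
happen for $i=K$.)

(b)~$F(S_i)>(1+3\eta)f$. Then create one last child
        $$
S'=\bigl(h00,\ \ p',\ \ (1-\eta^{K+1}/2)f\bigr),
\qquad\text{where } p'=p-(v_0+\ldots+v_i)>0 .
        $$

The children have total weight at most $p$. So the token of
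Section~\ref{sec:reduction} defines a lower semicomputable
semimeasure $P$ that satisfies \eqref{weight}, and $M\ge cP$ for
some $c>0$.

\textbf{A true position has a true child}. Let $S=(h,p,f)$ be
true. Suppose first that we wait forever after creating some
$S_i$. Then $S_i$ is true and $\xi(h1b_i)\le2^{i+1}\tau$. For the
opposite percept $\bar b_i=1-b_i$ we have
$\xi(h1\bar b_i)\ge2^i\tau$. This holds by the choice of $\tau$
if $i=0$, and by (a) at the previous step if $i>0$. Therefore
\begin{equation}\label{twothirds}
\widehat\xi(b_i\mid h1)\le 2/3 .
\end{equation}

Otherwise (b) is discovered for some $i$. Write $u=u(S)$ and
$M_a=\sum_eM(hae)$. By the definition of $F$,
        $$
F(S_i)=u+M_1/v_i,\qquad F(S')=u+M_0/p' .
        $$
Since $S$ is true, $M_0+M_1\le M(h)\le(f-u)p$. By (b),
$M_1>((1+3\eta)f-u)v_i$. Hence
\begin{align*}
p'F(S')&\le p'u+(f-u)p-\bigl((1+3\eta)f-u\bigr)v_i\\
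&= f\bigl(p-(1+3\eta)v_i\bigr)-u(p-p'-v_i)\\
&\le f(p'-\eta v_i).
\end{align*}
In the last step we used $p-p'\ge v_i$ and
$p\le p'+(1+2\eta)v_i$, which follows from \eqref{geom}. As
$v_i/p'\ge v_0/p=\eta^K/2$, the child $S'$ is true.

\textbf{The branch}. Following these true children from the root,
we get an infinite history $\omega$ with weights
$w_1,w_2,\ldots$ Along this branch $f\ge F\ge M(h)/p\ge c$. If
there were only finitely many signals, $\eta$ and $K$ would
eventually be constant and $f$ would tend to $0$. So there are
infinitely many signals, and \eqref{twothirds} holds at each of
them. The bound $f$ increases only at signals, so it never
exceeds $\prod_{n\ge0}(1+3\cdot2^{-n-2})<5$. Therefore $u\le5$ at
every position of the branch, and
        $$
\sum_t\bigl(1-\widehat M(e_t\mid\omega_{t-1}a_t)\bigr)
\le\sum_t\frac{W(\omega_t)}{M(\omega_t)}
\le\frac1c\sum_t\frac{W(\omega_t)}{w_t}\le\frac5c .
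        $$
Theorem~2 is proved.

\section{Arbitrary policies}\label{sec:rare}

The proof of Theorem~1 uses that $\Mpol$ is made of quotients of
values that Bob cannot decrease. Some property of this kind is
needed: if the policy in \eqref{factor} may be replaced by an
arbitrary one, the gap is at most polynomial. For the same
reason, histories with an exponential gap have exponentially
small probability.

\medskip

\textbf{Proposition}. \emph{Let $M$ and $\xi$ be maximal. There
is a constant $C$ such that for every $t\ge1$ some policy $\pi$
satisfies
        $$
M(h)\le Ct^4\,\pi(h)\,\xi(h)
        $$
for all histories $h$ of $t$ rounds. For every $R>0$, the sum of
$M(h)$ over those of them with $\Menv(h)\ge R\,\xi(h)$ is at most
$Ct^4/R$.}

\smallskip

\textbf{Proof}. We use the logarithmic method of Bentley and
Saxe~\cite{bs}. Let $L=t\lceil\log_2(|A||E|)\rceil$. Enumerate a
list of histories of $t$ rounds, appending $h$ for the $r$th time
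when $M(h)>r2^{-L}$ is discovered. The list has fewer than $2^L$
items. If $h$ occurs $r(h)$ times, then
$M(h)\le(r(h)+1)2^{-L}$.

A \emph{segment} consists of the items with numbers
$j2^v+1,\ldots,(j+1)2^v$, for some $j\ge0$ and $0\le v<L$,
provided that all of them appear. For a segment $D$, consider the
distribution of a randomly chosen item of $D$. As in
\eqref{factor}, it is the product of a policy $\pi_D$ and an
environment $\nu_D$. (Take uniform conditional probabilities
where the condition has probability zero, and let both functions
vanish after $t$ rounds.) Segments of equal size are disjoint, so
        $$
\nu_t=\frac1L\sum_D |D|\,2^{-L}\,\nu_D
        $$
is an environment. It is lower semicomputable uniformly in $t$.
Since $\xi$ dominates $\sum_t\nu_t/(t(t+1))$, we have
$\nu_t\le O(t^2)\,\xi$.

The whole list is a disjoint union of at most $L$ segments $D_j$.
Then $\pi'=\frac1L\sum_j\pi_{D_j}$ is a policy, and
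        $$
r(h)2^{-L}=\sum_j|D_j|\,2^{-L}\,\pi_{D_j}(h)\,\nu_{D_j}(h)
\le L^2\,\pi'(h)\,\nu_t(h).
        $$
The remaining term $2^{-L}$ is at most the product of the uniform
policy and the uniform environment at $h$. So the average $\pi$
of $\pi'$ and the uniform policy satisfies the first claim. The
sum in the second claim is then at most
$(Ct^4/R)\sum_h\pi(h)\Menv(h)\le Ct^4/R$. The proposition is
proved.

\medskip

In both theorems the actions are chosen by us. We do not settle
the other question raised in~\cite{wh}, how well $\Menv$ predicts
when the actions are those of joint AIXI itself.

\end{document}
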